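# Closed pseudo-nearly Kähler six-manifolds with symmetry: a characterization of $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the closed strict nearly Kähler six-manifolds of indefinite signature that admit two linearly independent Killing vector fields. They are exactly the quotients of the universal cover of the pseudo-nearly Kähler $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$ by cocompact lattices. In particular, no closed example is homogeneous, has cohomogeneity one, or is invariant under a two-torus. We also show that a single Killing vector field, if it is neither periodic nor null, forces the manifold to be locally isometric to $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$.

## 1. Introduction

An almost Hermitian manifold $(M,g,J)$ with Levi-Civita connection $\nabla$ is Kähler if $\nabla J=0$. It is nearly Kähler under the weaker condition that $(\nabla_XJ)X=0$ for all $X$. Non-Kähler examples first occur in dimension six, where they are called *strict*. Gray [10] proved that these are Einstein, and they are among the building blocks in Nagy's decomposition theorem [16].

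Symmetry has been the main source of closed Riemannian examples. Butruille [6] showed that the simply connected homogeneous ones are $\mathbb S^6$, $\mathbb S^3\times\mathbb S^3$, $\mathbb CP^3$ and the flag manifold $F(\mathbb C^3)$. Podestà and Spiro [17] began the study of cohomogeneity one, which led to the inhomogeneous structures of Foscolo and Haskins [8]. Three-torus and two-torus symmetry were investigated by Moroianu and Nagy [14] and by Russo and Swann [19].

When $g$ is indefinite we speak of *pseudo-nearly Kähler* manifolds. Kath [11] and Schäfer [20] obtained non-compact duals of Butruille's spaces, and Alekseevsky, Kruglikov and Winther [2] found a homogeneous example of a different kind. The classification of the homogeneous ones is listed as open in [4]. Closed examples exist: twistor spaces of closed hyperbolic four-manifolds, and quotients of $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$. For the latter space, Anarella [3] computed the isometries preserving $\pm J$ and classified the extrinsically homogeneous Lagrangian submanifolds.

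It is natural to ask which closed pseudo-nearly Kähler six-manifolds can be reached by symmetry methods, and whether the constructions of Butruille and of Foscolo and Haskins have closed indefinite counterparts. The closest earlier work that we know is that of Schäfer and Schulte-Hengesbach [21], on left-invariant structures on products of two simple three-dimensional groups. The usual Riemannian obstructions do not apply, because Bochner's formula has no sign and the Laplacian is ultrahyperbolic.

We answer this question for every group of dimension at least two. Let $\widetilde G$ be the universal cover of $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$, with the left-invariant pseudo-nearly Kähler structure recalled in Section 2.2. Closed manifolds are assumed connected, and metrics may be rescaled by constants of either sign.

**Theorem 1.** *Let $M$ be a closed strict pseudo-nearly Kähler six-manifold with two linearly independent Killing vector fields. Then, up to scale, $M$ is isomorphic to $\Gamma\backslash\widetilde G$ for a cocompact lattice $\Gamma\subset\widetilde G$. Conversely, the Killing vector fields of every such quotient form a Lie algebra isomorphic to $\mathfrak{sl}(2,\mathbb R)$.*

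The conclusion fails if there is only one Killing vector field, as Example 15 shows. The local geometry is nevertheless still determined, unless the field is of one of two special kinds.

**Theorem 2.** *Let $M$ be a closed strict pseudo-nearly Kähler six-manifold with a Killing vector field that is neither periodic nor everywhere null. Then, up to scale, $M$ is locally isomorphic to $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$.*

**Corollary 3.** *Let $M$ be a closed strict pseudo-nearly Kähler six-manifold.*

1. *The isometry group has dimension $0$, $1$ or $3$ and contains no two-torus. In particular, $M$ is neither homogeneous nor of cohomogeneity one or two.*
2. *If $M$ is not aspherical, for instance if it is simply connected, then the isometry group has dimension at most one.*
3. *If $M$ contains a connected extrinsically homogeneous Lagrangian submanifold, then $M=\Gamma\backslash\widetilde G$ and the submanifold lifts to a left translate of the diagonal. This is the first, totally geodesic, example of* [3, Theorem 2].

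We do not decide whether a closed example with a periodic or null Killing vector field must be locally homogeneous.

The proof rests on a maximum principle that survives in indefinite signature. For certain functions built from Killing vector fields, the nearly Kähler condition determines the whole $J$-invariant part of the Hessian, and not only its trace. The signature then rules out a positive maximum.

The basic functions are the multi-moment maps of Madsen and Swann [13]. In the Riemannian case their derivatives were studied in [18, 19], and their $\mathrm{SU}(2)$ versions in [5]. The passage from the affine group to $\mathrm{SL}(2,\mathbb R)$ is modelled on a Lorentzian theorem of Adams and Stuck [1] and Zeghib [22]. The recurrence argument in Lemma 12 is standard in the theory of rigid geometric structures [7].

Section 2 fixes the notation and gives a criterion for recognizing $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$. Section 3 contains the formulas for Killing vector fields and the maximum principle. Section 4 treats groups of dimension at least two, and Section 5 treats non-periodic flows. The main results are proved in Section 6.

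## 2. Pseudo-nearly Kähler six-manifolds

### 2.1. The cross product

Let $(M,g,J)$ be a connected strict pseudo-nearly Kähler six-manifold. We regard $TM$ as a complex vector bundle, with $i$ acting as $J$, and set
$$X\times Y=(\nabla_XJ)Y,\qquad \omega(X,Y)=g(iX,Y),\qquad \langle X,Y\rangle=g(X,Y)-i\omega(X,Y).$$
The form $\langle\,,\rangle$ is Hermitian and complex linear in its first argument. Orthogonality always refers to this form. We use the following facts, which hold in any signature [10, 20, 21].

- The product $\times$ is skew-symmetric and antilinear in each argument. The tensor $\psi(X,Y,Z)=g(X\times Y,Z)$ is a three-form, and $d\omega=3\psi$.
- The canonical connection $\bar\nabla_XY=\nabla_XY-\frac12 i(X\times Y)$ preserves $g$, $J$ and $\times$.
- There is a constant $\tau\neq0$, the *type*, such that $\operatorname{Ric}=5\tau g$ and
$$g(X\times Y,Z\times W)=\tau\operatorname{Re}\big(\langle X,Z\rangle\langle Y,W\rangle-\langle X,W\rangle\langle Y,Z\rangle\big).$$

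Replacing $g$ by $\tau g$, we assume from now on that $\tau=1$. Then $\Omega(X,Y,Z)=\langle Z,X\times Y\rangle$ is a $\bar\nabla$-parallel complex volume form with real part $\psi$, and
$$(X\times Y)\times Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X,\tag{1}$$
$$\langle X\times Y,Z\times W\rangle=\langle Z,X\rangle\langle W,Y\rangle-\langle Z,Y\rangle\langle W,X\rangle .\tag{2}$$
The vector $X\times Y$ is orthogonal to $X$ and $Y$. It vanishes exactly when $X$ and $Y$ are dependent over $\mathbb C$.

Applied to an orthonormal complex basis, (2) shows that the product of the three signs is positive. Since $g$ is indefinite, **the Hermitian form has signature $(+,-,-)$.** Finally, the torsion of $\bar\nabla$ gives
$$[X,Y]=\bar\nabla_XY-\bar\nabla_YX+i(X\times Y).\tag{3}$$

### 2.2. The pseudo-nearly Kähler $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$

The structure is left invariant. On $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{sl}(2,\mathbb R)$ it is given by
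$$\begin{aligned}J(\alpha,\beta)&=\tfrac1{\sqrt3}(\alpha-2\beta,\,2\alpha-\beta),\\ g\big((\alpha,\beta),(\gamma,\delta)\big)&=-\tfrac19\operatorname{tr}(2\alpha\gamma+2\beta\delta-\alpha\delta-\beta\gamma).\end{aligned}\tag{4}$$
This metric is $-\frac23$ times the one in [3], so it has type $1$. Right multiplication by the diagonal subgroup also preserves the structure.

We call $(H,N,P)$ a *standard frame* if
$$\langle H,H\rangle=-1,\quad \langle N,P\rangle=1,\quad \langle N,N\rangle=\langle P,P\rangle=\langle H,N\rangle=\langle H,P\rangle=0,\quad H\times N=iN.$$
The last condition only fixes the phase of $N$. Indeed, the other conditions and (1) give $H\times N=cN$ with $|c|=1$, and $\times$ is antilinear. In a standard frame $\Omega(H,N,P)=-i$, so
$$H\times P=-iP,\qquad N\times P=-iH.$$

**Lemma 4.** *Suppose that a standard frame on an open set $O\subset M$ satisfies*
$$\begin{aligned}\bar\nabla_XH&=2g(X,N)P-2g(X,P)N,\\ \bar\nabla_XN&=2g(X,N)H-2g(X,H)N,\\ \bar\nabla_XP&=2g(X,H)P-2g(X,P)H.\end{aligned}\tag{5}$$
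*Then $O$ is locally isomorphic to $\widetilde G$. If $O=M$ is closed, then $M\cong\Gamma\backslash\widetilde G$ for a cocompact lattice $\Gamma$.*

*Proof.* Let $\mathfrak s$ be the real span of $H,N,P$. For $K,L\in\mathfrak s$, equations (5) say that $\bar\nabla_LK=2i(K\times L)$ and $\bar\nabla_{iL}K=0$. By (3),
$$[K,L]=-3i(K\times L),\qquad [K,iL]=i[K,L],\qquad [iK,iL]=\tfrac13[K,L].$$
In particular $[H,N]=3N$, $[H,P]=-3P$ and $[N,P]=-3H$. Thus $\mathfrak s\cong\mathfrak{sl}(2,\mathbb R)$, and $g(K,L)=-\frac29\operatorname{tr}(KL)$ under this isomorphism.

The fields $K^\pm=\frac12(K\pm\sqrt3\,iK)$ form two commuting copies of $\mathfrak s$. They satisfy
$$g(K^\pm,L^\pm)=g(K,L),\qquad g(K^+,L^-)=-\tfrac12g(K,L),\qquad iK^-=\tfrac1{\sqrt3}(K^-+2K^+).$$
Identifying $K^-$ with $(K,0)$ and $K^+$ with $(0,K)$, we obtain (4). These six fields are pointwise independent, so locally they are the left-invariant fields of $\widetilde G$.

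On a closed manifold the fields are complete. They then integrate to a transitive right action of $\widetilde G$ with discrete stabilizer $\Gamma$. ∎

## 3. Killing vector fields

From now on, $M$ is closed.

### 3.1. Invariance of the almost complex structure

In the Riemannian case, Killing vector fields preserve $J$ unless the manifold is a round sphere; see [15]. In our setting there is no exception.

**Proposition 5.** *Every Killing vector field $K$ of $M$ preserves $J$.*

*Proof.* The tensor $S=\mathcal L_KJ$ is skew-symmetric and antilinear, so $SX=V\times X$ for some vector field $V$. As $K$ preserves $\nabla$, the nearly Kähler condition gives
$$0=(\nabla_XS)X=\big(\bar\nabla_XV+\tfrac12i(V\times X)\big)\times X .$$
The real linear map in parentheses therefore sends each $X$ into $\mathbb CX$. Hence it is multiplication by a complex function $\lambda$. For $Z=iV$ we get
$$\nabla_XZ=i\lambda X=pX+q\,iX,$$
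where $p$ and $q$ are real functions.

The form $2q\omega=dZ^\flat$ is closed. Now $dq\wedge\omega$ has type $(2,1)+(1,2)$, while $d\omega$ has type $(3,0)+(0,3)$ and no zeros. Thus $q=0$.

It follows that $R(X,Y)Z=(Xp)Y-(Yp)X$. Taking a trace and using $\operatorname{Ric}=5g$, we find $\operatorname{grad}p=-Z$, so $\operatorname{Hess}p=-pg$. At an extremum of $p$ the Hessian is semidefinite, whereas $g$ is indefinite. Hence $p$ vanishes at its maximum and at its minimum. So $p=0$, $Z=0$ and $S=0$. ∎

### 3.2. Derivative formulas

For a Killing vector field $K$, define an endomorphism by $A_KX=\bar\nabla_KX-[K,X]$. Both $\bar\nabla_K$ and $\mathcal L_K$ annihilate $g$, $J$ and $\Omega$. Hence $A_K$ is complex linear, skew-Hermitian and trace free.

**Lemma 6.** *For Killing vector fields $K$ and $L$,*
$$\bar\nabla_XK=A_KX+i(K\times X),\tag{6}$$
$$[K,L]=A_LK-A_KL-i(K\times L),\tag{7}$$
$$\operatorname{grad}\omega(K,L)=3\,K\times L-i[K,L].\tag{8}$$
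*Moreover, the complex linear part of $X\mapsto\bar\nabla_X(K\times L)$ is*
$$X\longmapsto-2\,\omega(K,L)X+i\big(\langle X,L\rangle K-\langle X,K\rangle L\big).\tag{9}$$

*Proof.* Equations (6) and (7) follow from (3). By (6),
$$X\omega(K,L)=\omega(A_KL-A_LK,X)+2\psi(K,L,X),$$
and (7) turns this into (8).

In $\bar\nabla_X(K\times L)$, the terms $(A_KX)\times L$ and $K\times(A_LX)$ are antilinear in $X$. By (1), the remaining two terms are
$$-i\big(\langle K,L\rangle X-\langle X,L\rangle K\big)+i\big(\langle L,K\rangle X-\langle X,K\rangle L\big),$$
and their sum is (9). ∎

The endomorphisms $A_K$ and $A_L$ do not appear in (9). This is what makes the following maximum principle possible.

**Lemma 7.** *Let $K,L$ be Killing vector fields, and let $f$ be a function with a maximum at $x$. Suppose that, at $x$, we have $K\times L=0$ and $\bar\nabla\operatorname{grad}f=c\,\bar\nabla(K\times L)$ for some $c\in\mathbb R$. Then $c\,\omega(K,L)\le0$ at $x$.*

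*Proof.* The vectors $K_x$ and $L_x$ lie in one complex line. The orthogonal complement of that line has complex dimension two, so it meets a negative definite complex plane. We may therefore choose $X$ orthogonal to $K_x$ and $L_x$ with $g(X,X)<0$.

We have $\operatorname{Hess}f(X,X)=g(\bar\nabla_X\operatorname{grad}f,X)$. When we add the same expression for $iX$, the antilinear part of $\bar\nabla\operatorname{grad}f$ cancels. By (9),
$$0\ge\operatorname{Hess}f(X,X)+\operatorname{Hess}f(iX,iX)=-4c\,\omega(K,L)\,g(X,X).\qquad∎$$

## 4. Lie algebras of Killing vector fields

### 4.1. Abelian subalgebras

**Proposition 8.** *Two commuting Killing vector fields of $M$ are linearly dependent over $\mathbb R$.*

*Proof.* Let $[K,L]=0$ with $K\not\equiv0$, and put $\nu=\omega(K,L)$. By (8), $\operatorname{grad}\nu=3K\times L$. Lemma 7 shows that $\max\nu\le0$. Replacing $L$ by $-L$, we conclude that $\nu=0$. Hence $K\times L=0$ everywhere.

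Where $K\ne0$ we can write $L=\lambda K$ with $\lambda$ complex. The map (9) vanishes, so $(\bar\lambda-\lambda)\langle X,K\rangle K=0$ for all $X$. Thus $\lambda$ is real. The Killing equation for $L$ now reads
$$d\lambda\otimes K^\flat+K^\flat\otimes d\lambda=0,$$
so $\lambda$ is locally constant. A Killing vector field that vanishes on an open set is zero. Therefore $L$ is a constant multiple of $K$. ∎

**Lemma 9.** *Let $\mathfrak k$ be a finite-dimensional real Lie algebra of dimension at least two with no two-dimensional abelian subalgebra. Then $\mathfrak k$ is $\mathfrak{su}(2)$, $\mathfrak{sl}(2,\mathbb R)$ or the two-dimensional non-abelian Lie algebra.*

*Proof.* If $\mathfrak k$ is semisimple, its Cartan subalgebras are one-dimensional, which gives the first two cases. Otherwise $\mathfrak k$ has a non-zero abelian ideal, necessarily a line $\mathbb RN$. The centralizer of $N$ has codimension at most one and equals $\mathbb RN$. Hence $\dim\mathfrak k=2$. ∎

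### 4.2. The subalgebra $\mathfrak{su}(2)$

**Proposition 10.** *The Lie algebra of Killing vector fields of $M$ does not contain $\mathfrak{su}(2)$.*

*Proof.* Suppose that $[K_a,K_b]=K_c$, where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. All sums below are over these permutations. Put $\mu_c=\omega(K_a,K_b)$. By (8),
$$\operatorname{grad}\mu_c=3K_a\times K_b-iK_c.\tag{10}$$
Since $K_c$ preserves $\omega$, the bracket relations give $K_c\mu_c=0$. By (10), this means that $\psi(K_1,K_2,K_3)=0$. We may thus write
$$\Omega(K_1,K_2,K_3)=-i\varepsilon,\qquad \varepsilon=g(K_a\times K_b,iK_c)\in\mathbb R .$$

By (6), the derivative of $\Omega(K_1,K_2,K_3)$ along $X$ is the sum of a complex linear term and the antilinear term
$$b(X)=i\sum\langle K_a\times X,K_b\times K_c\rangle=-2\sum\mu_c\langle K_c,X\rangle .$$
The second equality uses (2). The derivative is purely imaginary, so the linear term equals $-\overline{b(X)}$. This yields
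$$\operatorname{grad}\varepsilon=-4\sum\mu_c\,iK_c.\tag{11}$$
Define $F=2|\mu|^2-\varepsilon$, where $|\mu|^2=\sum\mu_c^2$. From (10) and (11) we get
$$\operatorname{grad}F=12\sum\mu_c\,K_a\times K_b.\tag{12}$$
Rotating the basis $K_1,K_2,K_3$ by an element of $\mathrm{SO}(3)$ rotates $\mu$ and leaves $\varepsilon$ and $F$ unchanged.

Consider a point where $\mu=0$ and $\varepsilon\ne0$. There the $K_c$ form a complex basis with real Gram matrix. After a rotation, this matrix is diagonal with entries $C_1>0>C_2,C_3$. By (10), $(iK_c)\mu_c=3\varepsilon-C_c$. Differentiating (11) and (12), we obtain
$$\operatorname{Hess}\varepsilon(iK_c,iK_c)=4C_c(C_c-3\varepsilon),\qquad \operatorname{Hess}F(iK_c,iK_c)=12\varepsilon(3\varepsilon-C_c).\tag{13}$$

*First, $\varepsilon\le0$ on $M$.* At a positive maximum of $\varepsilon$, the $K_c$ would be independent over $\mathbb C$, so (11) would force $\mu=0$. Then (13) would give $\operatorname{Hess}\varepsilon(iK_2,iK_2)>0$, which is impossible. In particular, $F\ge0$.

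*Second, $F=0$ on $M$.* Suppose that $F$ has a positive maximum at $x$.

If $\mu(x)=0$, then $\varepsilon(x)<0$. Now (13) gives $\operatorname{Hess}F(iK_1,iK_1)>0$, a contradiction.

If $\mu(x)\ne0$, rotate the basis so that $\mu(x)=(0,0,\mu_3)$. By (12), $K_1\times K_2=0$ at $x$, and hence $\varepsilon(x)=0$. Thus $x$ is also a maximum of $\varepsilon$, and (11) gives $K_3(x)=0$. All three products $K_a\times K_b$ therefore vanish at $x$, so
$$\bar\nabla\operatorname{grad}F=12\mu_3\,\bar\nabla(K_1\times K_2)\quad\text{at }x.$$
Lemma 7 gives $12\mu_3^2\le0$, again a contradiction.

Consequently $\mu=0$ and $\varepsilon=0$ everywhere. By (10), $iK_c=3K_a\times K_b$. The $K_c$ are therefore mutually orthogonal, and $g(K_c,K_c)=3\varepsilon=0$. They span an isotropic complex subspace, which has dimension at most one. So their cross products vanish and $K_c=0$, a contradiction. ∎

### 4.3. The affine subalgebra

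**Proposition 11.** *If $M$ has Killing vector fields $H$ and $N\not\equiv0$ with $[H,N]=3N$, then $M\cong\Gamma\backslash\widetilde G$ for a cocompact lattice $\Gamma$.*

*Proof.* The function $\nu=\omega(H,N)$ satisfies $H\nu=3\nu$. Evaluating at its extrema gives $\nu=0$. By (8),
$$H\times N=iN.\tag{14}$$
Hence $N$ is null and orthogonal to $H$. Taking the cross product of (14) with $H$ and using (1), we get $\langle H,H\rangle N=-N$. As $N$ is non-zero on a dense set, $\langle H,H\rangle=-1$.

Differentiate (14) and compare the complex linear parts, using (6) and (9). This gives
$$A_NX=\langle X,N\rangle H-\langle X,H\rangle N.$$
At a zero of $N$ we would have $\nabla N=0$, and then $N\equiv0$. So $N$ has no zeros.

Since $g(H,H)$ is constant, $A_HH=0$. Equation (7) reads $3N=N-A_HN+N$, so $A_HN=-N$. As $A_H$ is trace free, its third eigenvalue is $1$. As it is skew-Hermitian, the corresponding eigenline is null and orthogonal to $H$. This line contains a unique vector $P$ with $\langle N,P\rangle=1$. We have obtained a smooth standard frame $(H,N,P)$ on all of $M$.

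Substituting $A_H$ and $A_N$ in (6) gives the first two equations of (5). Because $\bar\nabla$ is Hermitian, the third holds up to a term $i\theta(X)N$, where $\theta$ is the real one-form defined by $i\theta(X)=\langle\bar\nabla_XP,P\rangle$.

The flow of $H$ preserves $A_H$, and $\langle N,P\rangle=1$. Thus $[H,P]=-3P$ and $\mathcal L_H\theta=-6\theta$. Each field $X$ among $H,iH,N,iN,P,iP$ satisfies $[H,X]=wX$ with $w\in\{0,\pm3\}$. Therefore
$$H\big(\theta(X)\big)=(w-6)\,\theta(X).$$
Since $w\ne6$, evaluating at the extrema of $\theta(X)$ shows that $\theta(X)=0$. Hence (5) holds, and Lemma 4 applies. ∎

## 5. Non-periodic Killing vector fields

In this section, $K$ is a Killing vector field whose flow $\varphi_t$ is not relatively compact in the isometry group. Write $A=A_K$, $u=g(K,K)$ and $Z=AK$. From (6),
$$\nabla_XK=AX+\tfrac12i(K\times X),\qquad \nabla_X(iK)=iAX-\tfrac32K\times X.\tag{15}$$
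Thus $iK$ is divergence free and $Z=\nabla_KK=-\frac12\operatorname{grad}u$. In particular, $B=\nabla Z$ is symmetric.

The identity $\operatorname{div}\nabla_KK=\operatorname{tr}_{\mathbb R}(\nabla K\circ\nabla K)+\operatorname{Ric}(K,K)$, together with (1) and (15), gives
$$\operatorname{div}Z=2\operatorname{tr}_{\mathbb C}A^2+4u.\tag{16}$$

### 5.1. Recurrence

**Lemma 12.** *At each $x\in M$ there is a non-zero $Y\in\mathfrak{su}(T_xM)$, with only real eigenvalues, that annihilates the tensors $K$, $A$, $B$ and $\bar\nabla A$ at $x$.*

*Proof.* The conclusion is a closed condition on $x$. By Poincaré recurrence, we may therefore assume that $\varphi_{t_n}(x)\to x$ for some sequence $t_n\to\infty$.

In a local special unitary frame, the differentials of $\varphi_{t_n}$ at $x$ are elements $a_n\in\mathrm{SU}(1,2)$. If $\mathcal T$ denotes the tuple of the four invariant tensors at $x$, then $a_n\mathcal T\to\mathcal T$.

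The sequence $a_n$ has no convergent subsequence. Otherwise $\varphi_{t_n}$ would subconverge, since the isometry group embeds as a closed submanifold of the frame bundle [12, Theorem I.3.2]. But a one-parameter subgroup of a Lie group that is not relatively compact is proper.

Orbits of real algebraic actions are locally closed [23, Section 3.1]. Hence the orbit of $\mathcal T$ is homeomorphic to the quotient of $\mathrm{SU}(1,2)$ by its stabilizer, and this stabilizer must be non-compact. A non-compact real algebraic group contains a unipotent or a real diagonalizable one-parameter subgroup. We take $Y$ to be its generator. ∎

### 5.2. Non-null fields

Suppose that $U=\{u\ne0\}$ is non-empty. At a point of $U$, the endomorphism $Y$ is a non-zero element of $\mathfrak{su}(K^\perp)$ with real eigenvalues. So $K^\perp$ is indefinite and $u<0$. There are two possibilities:

- $Y$ is diagonalizable, with kernel $\mathbb CK$;
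- $Y$ is a real multiple of $X\mapsto i\langle X,N\rangle N$, for a null vector $N\perp K$.

On $U$ write
$$K=rH,\quad r>0,\quad\langle H,H\rangle=-1,\qquad AH=i\kappa H+V,\quad \kappa\in\mathbb R,\quad V\perp H.$$
Since $YV=0$, we have $V=0$ in the first case and $V\in\mathbb CN$ in the second. In particular, $V$ is null throughout $U$.

**Lemma 13.** *The field $V$ vanishes on a non-empty open subset of $U$.*

*Proof.* Suppose instead that $\{V\ne0\}$ is dense in $U$, and fix a point of this set. We may take $Y=i\langle\,\cdot\,,N\rangle N$, where $(H,N,P)$ is a standard frame at that point.

As $A$ commutes with $Y$ and is trace free, it is triangular with respect to $N,H,P$, with diagonal entries $-\frac{i\kappa}2,\ i\kappa,\ -\frac{i\kappa}2$. By (16),
$$\operatorname{div}Z=-3\kappa^2-4r^2 .$$

The endomorphism $BY=YB$ is skew-symmetric and takes values in the real plane $\mathbb CN$. It therefore equals $hY$ for some $h\in\mathbb R$. In other words, $B=h$ on $\mathbb CN$, and $\langle BX,N\rangle=h\langle X,N\rangle$ for all $X$. Hence
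$$\operatorname{div}Z=4h-g(BH,H)-g\big(B(iH),iH\big).$$
Differentiating $g(Z,K)=0$ along $K$ gives $g(BK,K)=-g(Z,Z)=\kappa^2r^2$. So $g(BH,H)=\kappa^2$.

To find $h$, take $X=zP$ with $z\in\mathbb C$. By (6),
$$\langle\bar\nabla_XK,N\rangle=-\tfrac{i\kappa}{2}z+r\bar z.$$
Using $Z=i\kappa K+rV$ and $\nabla_XZ=\bar\nabla_XZ+\frac12i(X\times Z)$, we obtain
$$hz=\tfrac12\kappa^2z+\tfrac32i\kappa r\,\bar z+r\langle\bar\nabla_XV,N\rangle .$$
Because $V$ is null on $U$, the number $\langle\bar\nabla_XV,V\rangle$ is imaginary. The last term therefore stays in a fixed real line as $z$ varies. The real linear map $z\mapsto(h-\frac12\kappa^2)z-\frac32i\kappa r\bar z$ is thus singular, which means that
$$h=\tfrac12\kappa^2\pm\tfrac32\kappa r.$$
Comparing the two expressions for $\operatorname{div}Z$, we find
$$g\big(B(iH),iH\big)=4r^2+4\kappa^2\pm6\kappa r.$$

Now let $f=g(Z,iK)$, a smooth function on $M$. By (15), $\nabla_{iK}(iK)=-Z$. Hence
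$$(iK)f=g\big(B(iK),iK\big)-g(Z,Z)=r^2\big(4r^2\pm6\kappa r+5\kappa^2\big)>0.$$
This holds on a dense subset of $U$. On the interior of $M\setminus U$ we have $Z=0$, so $f=0$ there. Therefore $(iK)f$ is non-negative on $M$ and not identically zero. Its integral vanishes because $iK$ is divergence free, a contradiction. ∎

**Proposition 14.** *If $K$ is not everywhere null, then $M$ is locally isomorphic to $\widetilde G$.*

*Proof.* Consider any open subset of $U$ on which $V=0$. There $Z^\flat=\kappa\eta$, where $\eta=(iK)^\flat$. By (15), $d\eta=-3\psi(K,\cdot,\cdot)$, which is non-zero on $K^\perp$. Restricting the equation $dZ^\flat=0$ to $K^\perp$ gives $\kappa=0$. So $Z=0$ and $r$ is locally constant on this set. By (16), the eigenvalues of $A$ there are $0$ and $\pm r$.

Let $U_1\subset U$ be the open set where $A$ has an eigenvalue with non-zero real part. It is non-empty by Lemma 13. On $U_1$ the eigenvalues of $A$ are distinct, so $Y$ is diagonalizable and $V=0$. By the previous paragraph, $r$ is constant on each component of $U_1$, and $A$ has eigenvalues $0,\pm r$ there. Each component is therefore also closed, and $U_1=M$. We rescale $K$ so that $K=H$.

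Choose a local standard frame $(H,N,P)$ with $AN=-N$ and $AP=P$. Then (6) gives the first equation of (5). Since $\bar\nabla$ preserves $\langle\,,\rangle$ and $\Omega$, there are real one-forms $\sigma,\gamma_1,\gamma_2$ such that
$$\begin{aligned}\bar\nabla_XN&=2g(X,N)H-2g(X,H)N+\sigma(X)N+i\gamma_1(X)P,\\ \bar\nabla_XP&=2g(X,H)P-2g(X,P)H-\sigma(X)P+i\gamma_2(X)N.\end{aligned}$$
At each point, $Y$ is a non-zero real multiple of $A$. Lemma 12 thus gives
$$\bar\nabla_{AX}A=[A,\bar\nabla_XA].$$
The components of this identity that map $N$ to $P$ and $P$ to $N$ are $\gamma_1\circ A=2\gamma_1$ and $\gamma_2\circ A=-2\gamma_2$. As $\pm2$ are not eigenvalues of $A$, we get $\gamma_1=\gamma_2=0$.

Let $\mathfrak g=\mathfrak s\oplus i\mathfrak s$ be the Lie algebra from the proof of Lemma 4, and let $\vartheta$ be the $\mathfrak g$-valued coframe defined by $(H,N,P)$. On $\mathfrak g$, the endomorphism $A$ is the derivation $-\frac13\operatorname{ad}H$. By (3),
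$$d\vartheta+\tfrac12[\vartheta,\vartheta]=\sigma\wedge A\vartheta .$$
Differentiating gives $d\sigma\wedge A\vartheta=0$. Since $A$ has real rank four, $d\sigma=0$. Locally $\sigma=dv$ for a function $v$. The frame $(H,e^{-v}N,e^{v}P)$ then satisfies (5), and Lemma 4 applies. ∎

## 6. Proof of the main theorems

*Proof of Theorem 1.* Let $\mathfrak k$ be the Lie algebra of Killing vector fields, and suppose that $\dim\mathfrak k\ge2$. By Proposition 8, Lemma 9 and Proposition 10, $\mathfrak k$ is either $\mathfrak{sl}(2,\mathbb R)$ or two-dimensional and non-abelian. In both cases it contains non-zero fields with $[H,N]=3N$. Proposition 11 gives $M\cong\Gamma\backslash\widetilde G$.

Conversely, the right action of the diagonal descends to $\Gamma\backslash\widetilde G$ and provides a copy of $\mathfrak{sl}(2,\mathbb R)$ in $\mathfrak k$. We have just shown that $\dim\mathfrak k\le3$, so this copy is all of $\mathfrak k$. ∎

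*Proof of Theorem 2.* If the flow were relatively compact, its closure would be a torus. By Proposition 8 this torus would have dimension at most one, and the field would be periodic. So the flow is not relatively compact, and Proposition 14 applies. ∎

*Proof of Corollary 3.* The first statement follows from Theorem 1 and Proposition 8. The second holds because $\widetilde G$ is diffeomorphic to $\mathbb R^6$. For the third, a three-dimensional orbit requires an isometry group of dimension at least three. Hence $M=\Gamma\backslash\widetilde G$, and the submanifold is an orbit of the diagonal acting on the right. ∎

We finish by showing that the hypothesis of Theorem 1 is sharp. The construction imitates Goldman's deformations of closed anti-de Sitter three-manifolds [9].

**Example 15.** Let $\Gamma_1,\Gamma_2\subset\mathrm{SL}(2,\mathbb R)$ be torsion-free cocompact lattices. Let $\chi\colon\Gamma_1\times\Gamma_2\to\mathrm{SO}(2)$ be a homomorphism with dense image. An element $\gamma=(\gamma_1,\gamma_2)$ acts on $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$ by the automorphism
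$$(p,q)\longmapsto\big(\gamma_1\,p\,\chi(\gamma)^{-1},\ \gamma_2\,q\,\chi(\gamma)^{-1}\big).$$
Since $\mathrm{SO}(2)$ is compact, this action is properly discontinuous and cocompact. It is free because the group is torsion free.

By Proposition 5, Killing vector fields of the quotient lift to infinitesimal automorphisms of $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$. These form the Lie algebra $\mathfrak{sl}(2,\mathbb R)^3$ [3, Theorem 1]. The subalgebra fixed by $\Gamma_1\times\Gamma_2$ is $0\oplus0\oplus\mathfrak{so}(2)$. So the quotient has a one-dimensional isometry group. By Theorem 1, it is not of the form $\Gamma\backslash\widetilde G$.

## References

1. S. Adams and G. Stuck, The isometry group of a compact Lorentz manifold I, *Invent. Math.* 129 (1997), 239–261.
2. D. V. Alekseevsky, B. S. Kruglikov and H. Winther, Homogeneous almost complex structures in dimension 6 with semi-simple isotropy, *Ann. Global Anal. Geom.* 46 (2014), 361–387.
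3. M. Anarella, Extrinsically homogeneous Lagrangian submanifolds of the pseudo-nearly Kähler $\mathrm{SL}(2,\mathbb R)\times\mathrm{SL}(2,\mathbb R)$, arXiv:2403.11962.
4. M. Anarella, X. Cheng, M. D'haene, Z. Hu and L. Vrancken, Almost complex totally geodesic surfaces in the nearly Kähler $\mathrm{SL}(3,\mathbb R)/(\mathbb R\times\mathrm{SO}(2))$, arXiv:2601.02733.
5. B. Aslan, Special Lagrangians in nearly Kähler $\mathbb{CP}^3$, *J. Geom. Phys.* 184 (2023), 104713.
6. J.-B. Butruille, Classification des variétés approximativement kähleriennes homogènes, *Ann. Global Anal. Geom.* 27 (2005), 201–225.
7. G. D'Ambra and M. Gromov, Lectures on transformation groups: geometry and dynamics, *Surveys in Differential Geometry* 1 (1991), 19–111.
8. L. Foscolo and M. Haskins, New $G_2$-holonomy cones and exotic nearly Kähler structures on $S^6$ and $S^3\times S^3$, *Ann. of Math.* 185 (2017), 59–130.
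9. W. M. Goldman, Nonstandard Lorentz space forms, *J. Differential Geom.* 21 (1985), 301–308.
10. A. Gray, The structure of nearly Kähler manifolds, *Math. Ann.* 223 (1976), 233–248.
11. I. Kath, *Killing spinors on pseudo-Riemannian manifolds*, Habilitationsschrift, Humboldt-Universität zu Berlin, 1999.
12. S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.
13. T. B. Madsen and A. Swann, Multi-moment maps, *Adv. Math.* 229 (2012), 2287–2309.
14. A. Moroianu and P.-A. Nagy, Toric nearly Kähler manifolds, *Ann. Global Anal. Geom.* 55 (2019), 703–717.
15. A. Moroianu, P.-A. Nagy and U. Semmelmann, Unit Killing vector fields on nearly Kähler manifolds, *Internat. J. Math.* 16 (2005), 281–301.
16. P.-A. Nagy, Nearly Kähler geometry and Riemannian foliations, *Asian J. Math.* 6 (2002), 481–504.
17. F. Podestà and A. Spiro, Six-dimensional nearly Kähler manifolds of cohomogeneity one, *J. Geom. Phys.* 60 (2010), 156–164.
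18. G. Russo, Multi-moment maps on nearly Kähler six-manifolds, *Geom. Dedicata* 213 (2021), 57–81.
19. G. Russo and A. Swann, Nearly Kähler six-manifolds with two-torus symmetry, *J. Geom. Phys.* 138 (2019), 144–153.
20. L. Schäfer, *Nearly Pseudo-Kähler Manifolds and Related Special Holonomies*, Lecture Notes in Math. 2201, Springer, 2017.
21. L. Schäfer and F. Schulte-Hengesbach, Nearly pseudo-Kähler and nearly para-Kähler six-manifolds, in *Handbook of Pseudo-Riemannian Geometry and Supersymmetry*, Eur. Math. Soc., 2010, 425–453.
22. A. Zeghib, The identity component of the isometry group of a compact Lorentz manifold, *Duke Math. J.* 92 (1998), 321–333.
23. R. J. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
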